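\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\oD}{\overline{D}}
\newcommand{\uc}{\vu^{\rm c}}
\newcommand{\us}{\vu^{\rm s}}
\newcommand{\uo}{\vu^{\rm o}}
\newcommand{\uj}{\vu^{\rm j}}
\newcommand{\ur}{\vu^{\rm r}}

\begin{document}

\title{Inviscid limits between isothermal walls: Validity and failure of the Euler--Boussinesq approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
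\maketitle

\begin{abstract}
We study the Boussinesq system between flat, frictionless walls of prescribed temperature, with Reynolds number $\ep^{-a}$, P\'eclet number $\ep^{-b}$, and forces that vanish in the dual of the energy space. Weak solutions converge to the Euler--Boussinesq flow if $a<b$, and for all $a,b$ if the walls are stably stratified. For every $a>b$ the limit fails at a wall heated from below: a fluid initially at rest absorbs heat at a rate independent of the diffusivity and develops a mixing layer of height proportional to $t^2$. For small $a,b$ the counterexample extends to the compressible Navier--Stokes--Fourier system.
\end{abstract}

\tableofcontents

\section{Introduction}

The starting point of this paper is the derivation of the Euler--Boussinesq system by Feireisl and Novotn\'y \cite{FN}. They let the Mach number $\ep$ tend to zero, with Reynolds and P\'eclet numbers $\ep^{-a}$ and $\ep^{-b}$, and they need no relation between $a$ and $b$. Their boundary is frictionless and thermally insulating, which removes the boundary layers. In convection, however, buoyancy is created by the boundary. We therefore keep the frictionless walls, prescribe their temperature, and ask whether the Euler--Boussinesq system is still the limit. The answer turns out to depend on the sign of $a-b$ and on the direction of heating.

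We first work at Mach number zero. The velocity $\vu=(u_1,u_2,u_3)$ and the temperature deviation $\theta$ solve the \emph{Oberbeck--Boussinesq system}
\begin{equation}\label{i1}
\Div\vu=0,\qquad
\partial_t\vu+\vu\cdot\nabla\vu+\nabla\Pi=\nu\Delta\vu+\theta\vc e_3+\vc f+\Div\GG,
\end{equation}
\begin{equation}\label{i2}
\partial_t\theta+\vu\cdot\nabla\theta=\kappa\Delta\theta .
\end{equation}
Here $\nu,\kappa$ are positive constants, and $\vc f+\Div\GG$ is a perturbing force that will tend to zero. The fluid fills the layer $\Omega=(\mathbb R/\mathbb Z)^2\times(0,1)$, with coordinates $(x,y,z)$, and
\begin{equation}\label{i3}
u_3=0,\qquad [(\nu\nabla\vu+\GG)\vc e_3]_{\rm tan}=0,\qquad \theta=\theta_B\qquad\mbox{on }\partial\Omega .
\end{equation}
The choice $\nu=\ep^a$, $\kappa=\ep^b$ gives:

\medskip
\noindent Reynolds number \dotfill $\ep^{-a}$,

\noindent P\'eclet number \dotfill $\ep^{-b}$,

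\noindent Prandtl number ${\rm Pr}=\nu/\kappa$ \dotfill $\ep^{a-b}$,

\noindent Rayleigh number ${\rm Ra}=1/(\nu\kappa)$ \dotfill $\ep^{-a-b}$.
\medskip

The formal limit is the \emph{Euler--Boussinesq system}
\begin{equation}\label{i4}
\Div\vc U=0,\qquad \partial_t\vc U+\vc U\cdot\nabla\vc U+\nabla\Pi=\Theta\vc e_3,\qquad
\partial_t\Theta+\vc U\cdot\nabla\Theta=0,
\end{equation}
with $U_3=0$ on $\partial\Omega$. For constant gravity, the target system of \cite{FN} takes this form once a multiple of the potential is subtracted from the temperature. The wall temperature does not enter (\ref{i4}), so the limit can hold only if the heat exchanged with the walls becomes negligible.

We prove that the limit holds if $a<b$. We also prove it for arbitrary $\nu,\kappa\to0$ if the bottom is colder and the top is warmer than the adjacent fluid. The main result is that it \emph{fails for every $a>b$} when a fluid at rest is heated from below. We construct smooth solutions whose data and forces tend to zero, while the absorbed heat, the kinetic energy and the viscous dissipation have positive limits. The energy is supplied by buoyancy, since the work of the perturbing force tends to zero.

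The question is the thermal counterpart of the no-slip problem studied by Kato \cite{Kato}, who also allows the data and the forces to vary with the viscosity. For that problem Vasseur and Yang \cite{VY} bound the possible defect, but no flow along a smooth wall is known to produce one. Inviscid limits under slip conditions without a thermal layer are treated in \cite{BS}, \cite{Fei}, \cite{FN}, and the low Mach number limit with prescribed wall temperature and fixed dissipation in \cite{BFO}. Anomalous dissipation has been obtained with forces of order one by Bru\`e and De Lellis \cite{BDL}, and, for energy or enstrophy, in a hydrostatic model with a boundary by Bardos, Boutros and Titi \cite{BBT}.

A heat flux independent of $\kappa$ means that the Nusselt number satisfies ${\rm Nu}\sim({\rm Ra}\,{\rm Pr})^{1/2}$. This is the ``ultimate'' regime of Kraichnan \cite{Kra} and Spiegel \cite{Spi}. It is compatible with the upper bound of Doering and Constantin \cite{DC}. For long time averages of unforced planar flows with slip, it is excluded at fixed Prandtl number by Whitehead and Doering \cite{WD}, see also \cite{DJLW}. Doering and Tobasco \cite{DT} and Kumar \cite{Kum} designed velocity fields with nearly optimal and optimal heat transport, but their fields are not required to satisfy the momentum equation. Here the transport has to be achieved by a flow that satisfies this equation up to a vanishing error and starts with no energy. We do not obtain an example with exactly zero force, and the borderline case $a=b$ remains open.

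Section \ref{v} collects the definitions, and Section \ref{m} states the results. The convergence theorem is proved in Section \ref{c}. The counterexample occupies the next three sections: the mixing layer is built in Section \ref{p}, it is connected to the wall in Section \ref{w}, and the resulting heat transport is estimated in Section \ref{h}. The proofs are completed in Section \ref{e}.

\section{Preliminaries, weak solutions to the Oberbeck--Boussinesq system}
\label{v}

We fix $T>0$ and write $\|\cdot\|$ for the norm of $L^2(\Omega)$. The function $\theta_B$ is Lipschitz on $[0,T]\times\overline\Omega$. A pair $(\vu,\theta)$, weakly continuous in time with values in $L^2$, is a \emph{weak solution} of (\ref{i1})--(\ref{i3}) if:
\begin{itemize}
\item $\vu,\theta\in L^2(0,T;W^{1,2}(\Omega))$, $\theta$ is bounded, $\Div\vu=0$, and $u_3=0$, $\theta=\theta_B$ on $\partial\Omega$;
\item equation (\ref{i2}) holds in distributions;
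\item for all $\tau\in[0,T]$ and all smooth solenoidal fields $\varphi$ tangent to $\partial\Omega$,
\[
\Big[\int_\Omega\vu\cdot\varphi\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\Big(\vu\cdot\partial_t\varphi+(\vu\otimes\vu-\nu\nabla\vu-\GG):\nabla\varphi+(\theta\vc e_3+\vc f)\cdot\varphi\Big);
\]
\item the energy inequality holds for all $\tau\in[0,T]$:
\begin{equation}\label{v1}
\Big[\frac12\|\vu\|^2\Big]_0^\tau+\nu\int_0^\tau\|\nabla\vu\|^2\le\int_0^\tau\!\!\int_\Omega\big(\theta u_3+\vc f\cdot\vu-\GG:\nabla\vu\big).
\end{equation}
\end{itemize}
Given such a velocity, mollification of $\vu$ produces a solution of (\ref{i2}) with any bounded initial and Lipschitz boundary data, and this solution obeys the maximum principle. Every bounded solution has $\partial_t\theta\in L^2(0,T;W^{-1,2})$, so (\ref{i2}) may be tested with functions in $L^2(0,T;W^{1,2}_0)$.

\subsection{Vanishing forces}

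Along a sequence $\nu_n,\kappa_n\to0$ we say that the \emph{forces vanish} if
\begin{equation}\label{v2}
\|\vc f_n\|_{L^1(0,T;L^2)}+\nu_n^{-1/2}\|\GG_n\|_{L^2(0,T;L^2)}\to0 .
\end{equation}
This is convergence in the norm dual to the energy norm $\sup_t\|\vu\|+\sqrt\nu\|\nabla\vu\|_{L^2L^2}$. In particular, the work of such forces on any family of flows with bounded energy and dissipation tends to zero.

\subsection{Target system}

A \emph{regular solution} of (\ref{i4}) is one with $\vc U,\Theta$ Lipschitz on $[0,T]\times\overline\Omega$ and $U_3|_{\partial\Omega}=0$. It satisfies $|U_3|\le c\min\{z,1-z\}$.

\subsection{Steady rings}

We use Gavrilov's compactly supported Euler flows \cite{Gav} in the following form.

\begin{Lemma}\label{Lv1}
There is $c_0>0$ with the following property. Let $\mathcal C\subset\mathbb R^3$ be a circle of radius $R$, and let $V>0$, $0<r<c_0R$. Then there is a smooth steady solution $(\vc w,\pi)$ of the incompressible Euler equations, symmetric about the axis of $\mathcal C$ and vanishing outside the $r$-neighbourhood of $\mathcal C$, such that $|\nabla^k\vc w|\le c_kVr^{-k}$ for all $k\ge0$. Its azimuthal component $w_\phi$ is nonnegative, and its flux through a meridian half-plane is at least $c_0Vr^2$.
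\end{Lemma}

\begin{proof}
Take $R=1$ and cylindrical coordinates $(\rho,\phi,\zeta)$. Near $\mathcal C$, and off $\mathcal C$ itself, \cite[Section 3]{Gav} gives a solution
\[
\widetilde{\vc w}=\rho^{-1}\big(p_\zeta\vc e_\rho-p_\rho\vc e_\zeta+b(p)\vc e_\phi\big).
\]
Its pressure $p=\frac12{\rm dist}^2(\cdot,\mathcal C)+O({\rm dist}^3)$ is analytic, $b\ge0$, and $b^2=p+O(p^2)$ is an analytic function of $p$. Since $\widetilde{\vc w}\cdot\nabla p=0$, the product of $\widetilde{\vc w}$ with a function of $p$ is again a solution. Take $\vc w=Vr^{-1}\omega(p/r^2)\widetilde{\vc w}$ with a fixed nonzero $\omega\in C_c^\infty(1/8,1/4)$, $\omega\ge0$.
\end{proof}

\section{Main results}
\label{m}

\begin{Theorem}\label{Tm1}
Let $(\vc U,\Theta)$ be a regular solution of (\ref{i4}). Let $(\vu_n,\theta_n)$ be weak solutions of (\ref{i1})--(\ref{i3}) with $\nu_n,\kappa_n\to0$, vanishing forces, and $(\vu_n,\theta_n)(0)\to(\vc U,\Theta)(0)$ in $L^2(\Omega)$. Assume one of the following:
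\begin{enumerate}
\item[(i)] $\nu_n/\kappa_n\to\infty$;
\item[(ii)] for all $t\in[0,T]$, $\theta_B\le\Theta$ on $\{z=0\}$ and $\theta_B\ge\Theta$ on $\{z=1\}$.
\end{enumerate}
Then $(\vu_n,\theta_n)\to(\vc U,\Theta)$ in $L^\infty(0,T;L^2(\Omega))$.
\end{Theorem}

The principal result shows that the two hypotheses cannot both be dropped.

\begin{Theorem}\label{Tm2}
Let $\theta_B=1$ on $\{z=0\}$ and $\theta_B=0$ on $\{z=1\}$. There are constants $\sigma,c_1,c_2>0$ and a smooth function $\alpha$, positive on $[0,1)$ and zero on $[1,\infty)$, with the following property. Whenever
\begin{equation}\label{m1}
\kappa_n\to0,\qquad \frac{\nu_n}{\kappa_n}\,|\log\kappa_n|^4\to0,
\end{equation}
there are smooth solutions $(\vu_n,\theta_n)$ of (\ref{i1})--(\ref{i3}) on $[0,T]$, with $0\le\theta_n\le1$ and $\vu_n=0$, $\GG_n=0$ near $\partial\Omega$, such that
\begin{equation}\label{m2}
\|\vu_n(0)\|+\|\theta_n(0)\|+\|\vc f_n\|_{L^2L^2}+\nu_n^{-1/2}\|\GG_n\|_{L^2L^2}\to0,
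\end{equation}
while for every $t\in(0,T]$
\begin{equation}\label{m3}
\theta_n(t)\to\alpha\Big(\frac z{\sigma t^2}\Big)\ \mbox{weakly in }L^2(\Omega),
\end{equation}
\begin{equation}\label{m4}
\|\vu_n(t)\|^2\to c_1t^4,\qquad \nu_n\int_0^t\|\nabla\vu_n\|^2\to c_2t^4 .
\end{equation}
If moreover $\nu_n\kappa_n^{-3/2}|\log\kappa_n|^2\to0$, one can take $\GG_n=0$.
\end{Theorem}

\begin{Remark}
The regular solution of (\ref{i4}) with zero data is zero. By (\ref{m3}), the fluid instead absorbs the amount of heat $\sigma t^2\int_0^1\alpha$. Since $\vu_n$ vanishes near the walls, the example also applies to the no-slip condition. For $\nu=\ep^a$, $\kappa=\ep^b$, condition (\ref{m1}) means $a>b>0$. If $a>3b/2$, the whole force tends to zero in $L^2((0,T)\times\Omega)$.
\end{Remark}

\begin{Corollary}\label{Cm1}
Let $\theta_B$ take constant values $\theta_{\rm bot}$, $\theta_{\rm top}$ on the two walls, and let $\nu=\ep^a$, $\kappa=\ep^b$ with $a,b>0$, $a\ne b$. All weak solutions with vanishing initial data and forces converge to zero in $L^\infty(0,T;L^2(\Omega))$ if and only if
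\[
a<b\qquad\mbox{or}\qquad\theta_{\rm bot}\le0\le\theta_{\rm top}.
\]
\end{Corollary}

Finally, we return to the Navier--Stokes--Fourier system in the scaling of \cite{FN}, with added sources:
\begin{equation}\label{m5}
\begin{aligned}
\partial_t\vr+\Div(\vr\vc v)&=0,\\
\vr(\partial_t\vc v+\vc v\cdot\nabla\vc v)+\ep^{-2}\nabla p&=\ep^a\Div\mathbb S+\ep^{-1}\vr\nabla F+\vc f+\Div\GG,\\
\vr\vt(\partial_ts+\vc v\cdot\nabla s)+\ep^b\Div\vc q&=\ep^{2+a}\mathbb S:\nabla\vc v+\ep g .
\end{aligned}
\end{equation}
The functions $p(\vr,\vt)$ and $s(\vr,\vt)$ are smooth and satisfy Gibbs' relation, and $p_\vr,p_\vt,s_\vt>0$ at $(1,1)$. At that point we put $\alpha_p=p_\vt/p_\vr$ and $c_p=s_\vt+\alpha_pp_\vt$. The stress $\mathbb S$ and the heat flux $\vc q$ obey the laws of Newton and Fourier with smooth coefficients. We normalize the shear viscosity to $1$ and the conductivity to $c_p$ at $\vt=1$, and take $F=-z/\alpha_p$.

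\begin{Corollary}\label{Cm2}
There is $a_0>0$ such that, for $0<b<a<a_0$ and any sequence $\ep\to0$, the system (\ref{m5}) has, for small $\ep$, smooth solutions on $[0,T]\times(\mathbb R/\mathbb Z)^2\times[0,2]$ with the following properties. They satisfy the complete slip condition, and
\[
\vt_\ep=1+\ep\Big(\theta_\ep+\frac{\alpha_p}{c_p}F\Big),\qquad\theta_\ep|_{z=0}=1,\quad\theta_\ep|_{z=2}=-1 .
\]
The forces vanish in the sense of (\ref{v2}), and $g_\ep\to0$ uniformly. The data are well prepared: $\vc v_\ep(0),\theta_\ep(0)\to0$ in $L^2$, and $(p(\vr_\ep,\vt_\ep)-p(1,1))/\ep\to F$ uniformly. Nevertheless $\int\vr_\ep|\vc v_\ep|^2(t)\to2c_1t^4$.
\end{Corollary}

The remaining sections contain the proofs. The index $n$ is usually omitted, and $o(1)$ refers to $n\to\infty$.

\section{Convergence}
\label{c}

We prove Theorem \ref{Tm1}. Put $\vc v=\vu-\vc U$. Testing the momentum equation with $\vc U$ and using (\ref{v1}), (\ref{v2}), we obtain the usual relative energy inequality
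\begin{equation}\label{c1}
\frac12\|\vc v(\tau)\|^2+\frac\nu2\int_0^\tau\|\nabla\vc v\|^2\le o(1)+\int_0^\tau\Big(c\|\vc v\|^2+\|\vc f\|\,\|\vc v\|+\int_\Omega(\theta-\Theta)v_3\Big).
\end{equation}

\subsection{Large Prandtl number}

Case (i) follows from the corrector method of \cite{Kato} and \cite{DC}. Let $\Omega_\delta$ be the set of points within distance $\delta$ of $\partial\Omega$, and put
\[
\Theta_\delta=\Theta+\big(1-{\rm dist}(\cdot,\partial\Omega)/\delta\big)_+(\theta_B-\Theta),\qquad\theta'=\theta-\Theta_\delta .
\]
Then $|(\partial_t+\vc U\cdot\nabla)\Theta_\delta|\le c1_{\Omega_\delta}$ and $|\vc v\cdot\nabla\Theta_\delta|\le c|\vc v|+c\delta^{-1}|v_3|1_{\Omega_\delta}$. We test (\ref{i2}) with $\theta'$ and apply Poincar\'e's inequality in $\Omega_\delta$ to $\theta'$ and $v_3$:
\[
\Big[\frac12\|\theta'\|^2\Big]_0^\tau+\frac\kappa2\int_0^\tau\|\nabla\theta'\|^2\le c\int_0^\tau\Big(\|\theta'\|^2+\|\vc v\|^2+\delta+\frac\kappa\delta+\delta\|\nabla\theta'\|\,\|\nabla\vc v\|\Big).
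\]
Add this to (\ref{c1}) and let $\delta$ be a small multiple of $\sqrt{\nu\kappa}$. The last term is absorbed by the left side, and $\kappa/\delta\le c\sqrt{\kappa/\nu}\to0$. Gronwall's lemma gives the claim.

\subsection{Stable walls}

In case (ii) we add potential energy to the relative energy. Write $\theta=\theta^0-\theta^-+\theta^+$, where all three functions solve (\ref{i2}) with the velocity $\vu$. The functions $\theta^\pm$ vanish initially. The boundary values of $\theta^-$ are $\Theta-\theta_B$ at the bottom and $0$ at the top. Those of $\theta^+$ are $0$ at the bottom and $\theta_B-\Theta$ at the top. Thus $0\le\theta^\pm\le c$ and $\theta^0=\Theta$ on $\partial\Omega$, so that
\begin{equation}\label{c2}
\|(\theta^0-\Theta)(\tau)\|^2\le o(1)+c\int_0^\tau\|\theta^0-\Theta\|\,\|\vc v\| .
\end{equation}
Test the equation for $\theta^-$ with $\min\{z,(1-z)/\delta\}$. Since $\theta^-\ge0$, diffusion contributes at most $c\kappa$. The convective contribution of the upper strip is at most $c\sqrt\delta\int_0^T\|\nabla\vu\|$, and we let $\delta\to0$. Arguing symmetrically for $\theta^+$, we get
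\begin{equation}\label{c3}
\mathcal P(\tau):=\int_\Omega\big(z\theta^-+(1-z)\theta^+\big)(\tau)\le c\kappa+\int_0^\tau\!\!\int_\Omega(\theta^--\theta^+)u_3 .
\end{equation}
In the sum of (\ref{c1}), (\ref{c2}) and (\ref{c3}) the terms $\theta^\pm v_3$ cancel, and $\int_\Omega(\theta^--\theta^+)U_3\le c\mathcal P$. By Gronwall's lemma, $\|\vc v\|$, $\|\theta^0-\Theta\|$ and $\mathcal P$ tend to zero uniformly in time. Finally, $\|\theta^\pm\|^2\le c(\delta+\mathcal P/\delta)$ for every $\delta>0$. This proves Theorem \ref{Tm1}.

\section{The mixing layer}
\label{p}

Away from the wall, the flow of Theorem \ref{Tm2} consists of thin vertical columns, hot ones rising and cold ones sinking. We describe them by a stream function $\Psi(t,X,z)$, odd and $2$-periodic in a fast horizontal variable $X$. The vertical velocity and the transport operator are
\[
W=\Psi_X,\qquad\TT=\partial_t-\Psi_z\partial_X+\Psi_X\partial_z .
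\]
The $t^2$ scaling is that of Rayleigh--Taylor mixing zones; compare the subsolutions of Gebhard and Kolumb\'an \cite{GK}. In this section $L^2$ refers to $(t,X,z)\in(0,T)\times(-1,1)\times(0,1)$.

\subsection{Smoothing a material interface}

Let $k_0$ be the $2$-periodic function equal to $(X-1)^2/4$ on $[0,2]$. Let $k_\delta=k_0*\varsigma_\delta$, where $\varsigma_\delta$ is a standard even mollifier supported in $[-\delta,\delta]$ and nonincreasing on $[0,\delta]$. Then $k_\delta''=\frac12-\varsigma_\delta$ on $[-3/2,3/2]$ for small $\delta>0$. For $0\le A\le1/2$ and $\delta\ge0$ put
\[
\Gamma^\delta(X,A)=k_\delta(X-A)-k_\delta(X+A).
\]
On $0\le X\le1$ we have $\Gamma^0=\min\{X(1-A),A(1-X)\}$. The function $A+\Gamma^\delta_X$ is the mollified indicator function of $\{|X|<A\}$.

\begin{Lemma}\label{Lp1}
Let $A(t,z)$, $s(t,z)$, $\Psi_\flat(t,X,z)$ be smooth, with $\Psi_\flat$ odd in $X$. Assume that $A$ extends to all $z\in\mathbb R$ with bounded derivatives and $0\le A\le1/2$. Put
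\[
\Psi^\delta=\Psi_\flat+s\Gamma^\delta(X,A),\qquad H^\delta=A+\Gamma^\delta_X(X,A),
\]
and let $\TT^\delta$ be the transport operator of $\Psi^\delta$. Assume
\begin{equation}\label{p1}
\partial_tA+\partial_z\big[\Psi^0(t,A(t,z),z)\big]=0 .
\end{equation}
Then $\TT^\delta H^\delta\to0$ and $\TT^\delta\Psi^\delta_X\to\TT^0\Psi^0_X$ in $L^2$ as $\delta\to0$. The last expression is computed classically off the interfaces $|X|=A$.
\end{Lemma}

\begin{proof}
We have
\[
\TT^\delta H^\delta=-\varsigma_\delta(X-A)\,\TT^\delta(X-A)+\varsigma_\delta(X+A)\,\TT^\delta(X+A).
\]
This vanishes almost everywhere on $\{A=0\}$. By symmetry it suffices to treat the first term on $\{A>0\}$. There
\[
-\TT^\delta(X-A)=A_t+(\partial_z+A_z\partial_X)\Psi_\flat+s_z\Gamma^\delta-2sA_zk_\delta'(X+A).
\]
By (\ref{p1}), the right side is zero for $\delta=0$, $X=A$. For $|X-A|\le\delta$ it is therefore $O(\delta+|A_z|1_{\{A\le\delta\}})$. Since $A\ge0$ has bounded second derivatives, $A_z^2\le cA$. Hence
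\[
\|\TT^\delta H^\delta\|_{L^2}^2\le c\delta+c\,\big|\{0<A\le\delta\}\big|\to0 .
\]
The second claim follows from $\Psi^\delta_X=\partial_X\Psi_\flat-sA+sH^\delta$, because $H^\delta$ and the coefficients of $\TT^\delta$ converge boundedly almost everywhere.
\end{proof}

\subsection{The self-similar profile}

Fix a smooth $\alpha$ on $\mathbb R$ such that $\alpha=1/2$ for $\xi\le1/2$, $0<\alpha\le1/2$ for $\xi<1$, $\alpha=0$ for $\xi\ge1$, and
\[
\alpha(\xi)=(1-\xi)^{-2}e^{-1/(1-\xi)}\quad\mbox{for $\xi<1$ close to }1 .
\]
Put $\phi(\xi)=\xi\alpha(\xi)+\int_\xi^\infty\alpha$. Near $\xi=1$ we have $\phi/\alpha=\xi+(1-\xi)^2$. Take a cut-off $\omega$ with values in $[0,1]$, equal to $1$ for $\xi\le1/4$ and to $0$ for $\xi\ge1/2$. Then $s_0=(1-\omega)\phi/(\alpha(1-\alpha))$ extends from $[0,1)$ to a smooth nonnegative function of compact support. Define
\[
\psi(X,\xi)=\omega\phi\sin\pi X+s_0\,\Gamma^0(X,\alpha).
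\]
Thus $\psi(\alpha(\xi),\xi)=\phi(\xi)$, and $\psi=0$ for $\xi\ge1$. The limiting velocity and temperature will be
\[
W^*=2\sigma t\,\psi_X\big(X,z/(\sigma t^2)\big),\qquad H^*=1_{\{|X|<\alpha(z/(\sigma t^2))\}} .
\]

\begin{Proposition}\label{Pp1}
Let $\sigma>0$ be sufficiently small. For every small $\eta>0$ there are $z_0>0$ and smooth functions $P(t,z)$ and $\Psi,H,\mu$ of $(t,X,z)$ with the following properties. The last three are $2$-periodic in $X$, $\Psi$ is odd, and $H,\mu$ are even.
\begin{enumerate}
\item[(a)] We have $0\le H\le1$ and $|W|+|P_z|\le c$. The functions $\Psi,H,\mu,P_z$ vanish for $z\ge1/2$.
\item[(b)] For $z\le z_0$ we have $\mu=0$ and $\Psi=\pi^{-1}w(t)\sin\pi X$, where $w>0$ and $w+|w'|\le c$. There $H$ depends only on $X$ and equals $1$ for $|X|\le\frac12-\eta$.
\item[(c)] $\|\TT W+P_z-H-(\mu^2W_X)_X\|_{L^2}+\|\TT H\|_{L^2}\le\eta$.
\item[(d)] $\sup_t\big(\|W-W^*\|_{L^2_{X,z}}+\|H-H^*\|_{L^2_{X,z}}\big)\le\eta$.
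\end{enumerate}
The constant $c$ is independent of $\eta$.
\end{Proposition}

\begin{proof}
Let $0<t_0\le1$ and $S=\sigma(t+t_0)^2$, with $\sigma(T+1)^2\le1/8$. Put
\[
\xi=z/S,\qquad A=\alpha(\xi),\qquad\Psi^0=S'\psi(X,\xi).
\]
This has the form required in Lemma \ref{Lp1}, with $\Psi_\flat=S'\omega\phi\sin\pi X$ and $s=S's_0$. Condition (\ref{p1}) holds because $\phi'=\xi\alpha'$.

Since $S''=2\sigma$ and $(S')^2/S=4\sigma$, we have $\TT^0\Psi^0_X=\sigma\mathcal A(X,\xi)$, where $\mathcal A$ is bounded and independent of $\sigma,t_0$. Let $\overline{\mathcal A}$ be its mean in $X$. We claim that
\begin{equation}\label{p2}
\Big|\int_0^X(\mathcal A-\overline{\mathcal A})\Big|\le c\,\Gamma^0(X,A),\qquad0\le X\le1 .
\end{equation}
For $\xi\le1/2$ this is clear, since $A=1/2$. For $\xi\ge1/2$, the function $\mathcal A$ takes constant values $\mathcal A_1$ on $(0,A)$ and $\mathcal A_2$ on $(A,1)$, so the integral equals $(\mathcal A_1-\mathcal A_2)\Gamma^0$.

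Define $P$ by $P_z=A-\sigma\overline{\mathcal A}$ and $P|_{z=1}=0$. By (\ref{p2}), for small $\sigma$,
\[
\Sigma:=\int_0^X\big(\TT^0\Psi^0_X+P_z-H^0\big)=\sigma\int_0^X(\mathcal A-\overline{\mathcal A})-\Gamma^0\le0\quad\mbox{on }[0,1].
\]
Moreover $\Sigma=0$ at $X=0,1$ and for $z\ge1/8$. Hence there is a smooth function $m(t,X,z)$, compactly supported in $X\in(0,1)$ and $z\in(0,1/4)$, such that $\|(\Sigma+m^2)_X\|_{L^2(\{X>0\})}$ is as small as we wish. Indeed, first approximate $-\Sigma$ by a smooth $g\ge0$ with such a support. Then take $m=\zeta\sqrt{g+\tau}$, where $\zeta$ is a cut-off equal to $1$ on the support of $g$ and $\tau>0$ is small.

Let $\zeta_0(z)\ge0$ be smooth, equal to $1$ for $z\le1/4$ and to $0$ for $z\ge1/2$. Put
\[
\Psi=\Psi^\delta+\delta^2\zeta_0\sin\pi X,\qquad H=H^\delta .
\]
The added term changes $\TT W$ and $\TT H$ by $O(\delta)$. For $0<X<1$ and $z\le1/4$,
\[
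W_X=-\pi^2(S'\omega\phi+\delta^2)\sin\pi X-s\big(\varsigma_\delta(X-A)-\varsigma_\delta(X+A)\big)<0 .
\]
Thus $\mu=m/\sqrt{-W_X}$, extended by zero and then evenly and periodically in $X$, is smooth, and $\mu^2W_X=-m^2$ on $(0,1)$. We choose $t_0$ small, then $m$, and then $\delta$ small. Lemma \ref{Lp1} gives (c), and (a), (b), (d) follow directly from the formulas.
\end{proof}

The sign of $\Sigma$ is the essential point. The columns move more slowly than in free fall, and the excess buoyancy is balanced by the dissipative stress $\mu^2W_X$.

\section{The velocity field}
\label{w}

We now fix $\sigma$ and assume (\ref{m1}). Given $\eta$ and the profile of Proposition \ref{Pp1}, we choose parameters in the order
\[
K\mbox{ large},\quad V\mbox{ large},\quad h\mbox{ small},\quad d\mbox{ small},\quad M\mbox{ large},\quad\lambda\mbox{ small},
\]
each depending on everything chosen before it. Then we let $n\to\infty$. We require that $K\ge100$, $1/(10Kh)$ and $1/(2\lambda)$ be integers, and that $V\ge K^2$, $5h<z_0$.

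Constants implicit in $\lesssim$ are independent of $\eta$, of these parameters and of $n$. Constants $c_\eta$ may depend on the profile. Constants in $O_*(\lambda)$ may depend on everything chosen before $\lambda$.

The velocity will be a sum of five smooth solenoidal fields,
\[
\vu=\uc+\us+\uo+\uj+\ur .
\]
The \emph{columns} $\uc$ follow the profile and turn around in the layer $z<h$. The \emph{streaks} $\us$ produce the stress $\mu^2W_X$. The \emph{rings} $\ur$ carry heat from the wall to heights of order $h$. They sit in sparse vertical wells, which the \emph{collars} $\uo$ shield from the pressure of the turning columns. Horizontal \emph{jets} $\uj$ spread the heat from the wells to the columns.

\subsection{Wells, columns, collars and jets}

Put $x_{ik}=iKh+10h\,(k\bmod10)$. The points $(x_{ik},kh)$ of the horizontal torus are at least $10h$ apart, and there are $1/(Kh^2)$ of them. Let $\rho(x,y)$ be the distance to the nearest one. The \emph{wells} are the cylinders $\{\rho<2h\}$. Their cross-sections contain the rectangles
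\[
B_{ik}=\{|x-x_{ik}|<h/2,\ |y-kh|<h\},
\]
whose union $\mathcal B$ has area $2/K$. Let $\chi,\widetilde\chi$ be smooth functions of $\rho$ with values in $[0,1]$. The first passes from $0$ to $1$ on $[2h+d,2h+2d]$, the second on $[2h+2d,3h]$. The set $\{\widetilde\chi<1\}$ has area $\lesssim1/K$.

Call a length \emph{dyadic} if it equals $2^{-i}h$ for an integer $i\ge1$. Let $L$ be the largest dyadic length not exceeding $\sqrt{\kappa h}/K$, and write
\[
X=x/\lambda,\qquad Y=y/L .
\]
Both variables are taken modulo $2$. Put $\beta_0=h^{3/4}$ and $\beta(z)=\beta_0e(z/h)$, where $e\in C_c^\infty(1,4)$, $0\le e\le1$, and $e=1$ on $[2,7/2]$. Define
\[
E(Y,z)=Y-\frac{\Gamma^d(Y,\beta(z))}{1-\beta(z)} .
\]
The derivatives of $E$ are periodic, and $0\le E_Y\le2$. For $2h\le z\le7h/2$ we have $E_z=0$, and also $E_Y=0$ if $|Y|\le\beta_0-d$. Lemma \ref{Lp1} applies to $E$, since its unsmoothed version vanishes at $Y=\beta$. The limit of $E_YE_{Yz}-E_zE_{YY}$ as $d\to0$ is $1_{\{|Y|>\beta\}}\beta'/(1-\beta)^3$. Therefore, for small $d$,
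\begin{equation}\label{w1}
\|E_YE_{Yz}-E_zE_{YY}\|_{L^2_{Y,z}}\lesssim\beta_0h^{-1/2}=h^{1/4}.
\end{equation}

Let $\gamma$ be a fixed smooth function with values in $[0,\pi/2]$, zero near $0$ and equal to $\pi/2$ on $[1,\infty)$. The columns are
\[
\uc=\nabla\Big(\lambda\chi\sin\gamma(z/h)\,\Psi(t,x/\lambda,z)\Big)\times\nabla\Big(L\,E(y/L,z)\Big).
\]

Put $P_1=\frac12w(t)^2\cos^2\gamma(z/h)$. Choose $v\in C_c^\infty(2h,2h+d)$ with $\int v^2\rho^{-1}\,{\rm d}\rho=1$ and $v^2\lesssim h/d$, and set $\Lambda(\rho)=\int_0^\rho v(r)^2r^{-1}\,{\rm d}r$. Let $\vc e_\phi$ be the azimuthal direction around the axis of a well. The collars are
\[
\uo=2^{-1/2}\,w(t)\cos\gamma(z/h)\,\sin\gamma(z/d^2)\,v(\rho)\,\vc e_\phi .
\]

Let $\varpi\ge0$ be smooth and $2$-periodic, with mean $1$, supported in $|Y|<\beta_0/2$, and with $\varpi\lesssim1/\beta_0$. Let $\zeta_{\rm j}\in C_c^\infty(2h,3h)$ have values in $[0,1]$ and equal $1$ on $[2h+d,3h-d]$. The jets are
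\[
\uj=V^2\,\varpi(y/L)\,\zeta_{\rm j}(z)\,\vc e_1 .
\]
They form a steady Euler flow with zero pressure, supported where $\uc=0$. We record
\begin{equation}\label{w2}
\|\uo\|^2+\|\partial_t\uo\|^2\lesssim h,\qquad\|\uj\|^2\lesssim V^4h/\beta_0=V^4h^{1/4}.
\end{equation}

\subsection{Streaks}

Weak rolls in a shear flow generate streaks. This is the lift-up effect of Ellingsen and Palm \cite{EP}, and we use it in its viscous, steady form. Choose $N=N_n\in2\pi\mathbb N$ with $\nu N^2\to M$. Treating $X$ as independent of $(x,y)$, put
\begin{equation}\label{w3}
g=\sqrt{2M}\,\chi\mu,\qquad b_1=-\frac{g\chi W_X}M,\qquad b_2=\frac{g_Xb_1-g\,\partial_Xb_1}{8M}.
\end{equation}
Thus $b_1$ is of order $M^{-1/2}$ and $b_2$ of order $M^{-1}$. Now substitute $X=x/\lambda$ and set
\[
\us=(\partial_y\phi_1,\,-\partial_x\phi_1-\partial_z\phi_2,\,\partial_y\phi_2),
\]
\[
\phi_1=\frac{\lambda g\sin Ny}N,\qquad\phi_2=\frac{b_1\sin Ny}N+\frac{b_2\sin2Ny}{2N}.
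\]
This field vanishes for $z\le5h$ and for $\rho\le2h+d$.

\subsection{Rings}

The rings form a hierarchy refining towards the wall, like the branching flows of \cite{DT}, \cite{Kum}. Here the hierarchy is an exact Euler flow. The temperature will be almost constant along each ring, and the next lemma turns this into control on rectangles. Let
\[
Q=(0,1)\times(1,3),\qquad Q^*=(-1,2)\times(1/2,4)
\]
in the $(x,z)$-plane, and write $g_Q$ for the mean of $g$ over $Q$.

\begin{Lemma}\label{Lw1}
There are finitely many annuli $\mathcal R_i$ with closures in $Q^*$ such that
\[
\int_Q|g-g_Q|\le c\sum_i\int_{\mathcal R_i}|g-g_i|
\]
whenever $g\in L^1(Q^*)$ and each $g_i$ is radial about the centre of $\mathcal R_i$.
\end{Lemma}

\begin{proof}
For $q\in\overline Q$ take the two annuli with radii $1/16$, $3/16$ and centres $q+(1/8,0)$, $q+(0,1/8)$. The distances $r_1,r_2$ to the centres are coordinates near $q$. Let $O_q$ be a small coordinate rectangle around $q$ contained in both annuli. The right side controls $\int_{O_q}|g_1(r_1)-g_2(r_2)|$. By Fubini's theorem it also controls the $L^1(O_q)$ distance of $g_1$, and hence of $g$, from a constant. Finitely many sets $O_q$ cover the connected set $\overline Q$, and the constants can be compared on their overlaps.
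\end{proof}

Put $R_j=2^{-j}h$, and let $J$ be the first index with $R_J\le\kappa/\sqrt V$. For large $n$, $J\lesssim|\log\kappa|$. For $0\le j\le J$ put
\[
V_j=V\min\{2^{j/4},J\},
\]
and let $\ell_j$ be the largest dyadic length not exceeding $(\kappa R_j/V_j)^{1/2}$. Then
\begin{equation}\label{w4}
\sum_{j=0}^J\frac1{V_j}\lesssim\frac1V,\qquad\frac{\ell_j}{\ell_{j+1}}\in\{1,2\},\qquad\frac{\ell_j}{R_j}\lesssim V^{-1/4}.
\end{equation}

Fix a rectangle $B_{ik}=I_0\times I_y$. Divide $I_0$ into intervals $I$ of length $R_j$, called intervals of level $j$. A dilation by $R_j$ and a horizontal translation map $Q$ to $Q_I=I\times(R_j,3R_j)$. Let $Q_I^*$ and $\mathcal R_{I,i}$ be the images of $Q^*$ and $\mathcal R_i$. The set $Q_I^*\times I_y$ lies in a well, below $z=4h$.

Give $\mathcal R_{I,i}$ the colour consisting of $i$, of $j$ modulo $3$, and of the position of $I$ in its level modulo $3$. If $Q_I^*$ and $Q_{I'}^*$ meet, their levels differ by at most $2$. If in addition the levels agree, their positions differ by at most $2$. Hence distinct annuli belonging to such rectangles have different colours. To each colour ${\sf c}$ assign $y_{\sf c}\in(0,1)$ so that $0$ and all the numbers $y_{\sf c},2y_{\sf c},4y_{\sf c}$ are distinct modulo $1$. By (\ref{w4}), the sets $\ell_j(y_{\sf c}+\mathbb Z)$ and $\ell_{j'}(y_{\sf c'}+\mathbb Z)$ are then at distance $\gtrsim\ell_j$ whenever ${\sf c}\ne{\sf c'}$ and $|j-j'|\le2$.

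Cover $\mathcal R_{I,i}$ by consecutive concentric annuli of width $\ell_j$. For large $V$ they stay in $Q_I^*$. Divide $I_y$ into intervals of length $\ell_j$. The product of a thin annulus and such an interval is a solid torus, which we call a \emph{cell}. In each cell take the circle of middle radius lying in a plane $y\in\ell_j(y_{\sf c}+\mathbb Z)$, where ${\sf c}$ is the colour of $\mathcal R_{I,i}$. Place on it the flow of Lemma \ref{Lv1} with speed $V_j$ and $r=c_*\ell_j$.

If the absolute constant $c_*$ is small, the $2r$-neighbourhoods of the circles lie in their cells, are pairwise disjoint, and stay at distance $c_*\ell_j$ from the planes $y\in\ell_j\mathbb Z$. They also avoid the jets. Indeed, only level $0$ reaches $z>2h$, the length $L$ is a multiple of $\ell_0$, and $\beta_0L\le2\beta_0\sqrt V\,\ell_0<c_*\ell_0$ for small $h$.

The sum $(\ur,\pi^{\rm r})$ of all these flows is a steady solution of the Euler equations. We have $|\ur|\lesssim V$ for $z>h$. Since level $j$ occupies a volume $\lesssim R_j$,
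\begin{equation}\label{w5}
\|\ur\|^2\lesssim V^2h,\qquad\|\nabla\ur\|^2\lesssim\sum_j\frac{V_j^3}\kappa\lesssim\frac{V^3J^4}\kappa,\qquad\|\Delta\ur\|^2\lesssim\sum_j\frac{V_j^4}{\kappa^2R_j}\lesssim\frac{V^5J^4}{\kappa^3}.
\end{equation}

At every point at most one of $\uc+\us$, $\uo$, $\uj$, $\ur$ is nonzero. The field $\vu$ vanishes near $z=0$ and for $z\ge1/2$. By (\ref{w2}), (\ref{w3}), (\ref{w5}) and the order of the parameters,
\begin{equation}\label{w6}
\sup_t\|\vu-W(t,x/\lambda,z)\vc e_3\|\lesssim\eta\quad\mbox{for large }n .
\end{equation}

\section{Heat transport}
\label{h}

Let $\theta$ solve (\ref{i2}) with this velocity and the boundary values of Theorem \ref{Tm2}. As initial value take a smooth function of $z$ with values in $[0,1]$, equal to $1$ near $0$ and to $0$ for $z\ge h$. Then $0\le\theta\le1$, and odd reflection of $\theta-(1-z)$ across the walls shows that $\theta$ is smooth. Our aim is the following.

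\begin{Proposition}\label{Ph1}
For large $n$, $\ \sup_t\int_\Omega|\theta-H(t,x/\lambda,z)|\lesssim\eta$.
\end{Proposition}

We follow the heat through the rings, the jets and the columns. Put $D=1-\theta\ge0$ and $\oD=\int_0^TD\,{\rm d}t$. Test (\ref{i2}) with $\theta-\widetilde\theta(z)$, where $\widetilde\theta=1$ on $[0,1/2]$ and $\widetilde\theta(1)=0$. Since $\vu\cdot\nabla\widetilde\theta=0$, we find
\begin{equation}\label{h1}
\kappa\int_0^T\|\nabla\theta\|^2\lesssim1,\qquad\kappa\|\nabla\oD\|^2\lesssim1 .
\end{equation}
For $\varphi$ vanishing near the walls we shall use the identity
\begin{equation}\label{h2}
\Big[\int_\Omega D\varphi\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega D\,(\partial_t\varphi+\vu\cdot\nabla\varphi+\kappa\Delta\varphi),
\end{equation}
which holds equally with $\theta$ in place of $D$.

\subsection{The wells}

\begin{Lemma}\label{Lh1}
The mean of $\oD$ over $\mathcal B\times(h,3h)$ is $\lesssim KV^{-1/4}$.
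\end{Lemma}

\begin{proof}
Consider a cell $C$ of level $j$, with ring $\vc w$, azimuthal angle $\phi$ and flux $\Phi\gtrsim V_j\ell_j^2$. Let $m(\phi)$ be the mean of $\oD$ over a cross-section with the weight $w_\phi/\Phi$, and let $m_C$ be the mean of $m$.

Use (\ref{h2}) with $\tau=T$ and $\varphi=\zeta\,\varphi_0(\phi)$, where $|\varphi_0|+|\varphi_0'|\lesssim1$. Here $\zeta$ is an axisymmetric cut-off, equal to $1$ on the $r$-neighbourhood of the circle and supported in the $2r$-neighbourhood. In that neighbourhood $\vu=\vc w$, so
\[
\Phi\Big|\int m\varphi_0'\,{\rm d}\phi\Big|\lesssim\frac\kappa{\ell_j}\int_C|\nabla\oD|+|C| .
\]
By duality the right side bounds $\Phi\int|m-m_C|\,{\rm d}\phi$. We combine this with Poincar\'e's inequality on the cross-sections and with $\kappa R_j/V_j\lesssim\ell_j^2$ to get
\[
\int_C|\oD-m_C|\lesssim\ell_j\int_C|\nabla\oD|+\frac{R_j}{V_j}|C| .
\]
Let $g(x,z)$ be the mean of $\oD$ over $y\in I_y$. Summing over the cells and applying Lemma \ref{Lw1}, we obtain
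\begin{equation}\label{h3}
\int_{Q_I}|g-g_{Q_I}|\lesssim\frac{\ell_j}h\int_{Q_I^*\times I_y}|\nabla\oD|+\frac{R_j^3}{V_j}.
\end{equation}

There are $1/(KhR_j)$ intervals of level $j$ in all the wells together. Let $\mathfrak m_j$ be the average of $g_{Q_I}$ over them, and $\mathfrak e_j$ the average of $R_j^{-2}\int_{Q_I}|g-g_{Q_I}|$. With $Z_j=\{R_j/2<z<4R_j\}$, estimate (\ref{h3}) gives
\[
\mathfrak e_j\lesssim\frac{K\ell_j}{R_j}\int_{Z_j}|\nabla\oD|+\frac{R_j}{V_j}\lesssim K\Big(\frac\kappa{V_j}\Big)^{1/2}\|\nabla\oD\|_{L^2(Z_j)}+\frac{R_j}V .
\]
The layers $Z_j$ have bounded overlap, so (\ref{w4}) and (\ref{h1}) yield $\sum_j\mathfrak e_j\lesssim KV^{-1/2}$. If $I'$ is a half of $I$, then $|Q_I\cap Q_{I'}|\gtrsim R_j^2$. Hence $|\mathfrak m_j-\mathfrak m_{j+1}|\lesssim\mathfrak e_j+\mathfrak e_{j+1}$. Finally, $\oD=0$ at the bottom, so
\[
\mathfrak m_J\lesssim\frac K{R_J}\int_{\{z<3R_J\}}\oD\lesssim K\sqrt{R_J}\,\|\nabla\oD\|\lesssim KV^{-1/4}.
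\]
Thus $\mathfrak m_0\lesssim KV^{-1/4}$, which is the claim.
\end{proof}

\subsection{The jets}

Let $\mathfrak d(Y)$ be the mean of $\oD$ over the union of the strips $y\in L(Y+2\mathbb Z)$, $2h<z<3h$.

\begin{Lemma}\label{Lh2}
For large $n$, $\mathfrak d(Y)\lesssim K^{-4}$ if $|Y|\le\beta_0$, and $\mathfrak d(Y)\lesssim K^{-1}$ for all $Y$.
\end{Lemma}

\begin{proof}
A partition of unity in $y$ gives a smooth $\Xi(x,y)\ge0$, supported in $\mathcal B$ and $Kh$-periodic in $x$, whose mean in $x$ equals $1$ for every $y$, and which satisfies $\Xi+h|\nabla\Xi|\lesssim K$. Use (\ref{h2}) with
\[
\varphi=\zeta(z)\int_0^x(1-\Xi)\,{\rm d}x',
\]
where $\zeta\in C_c^\infty(h,4h)$, $\zeta=1$ on $[2h,3h]$ and $|\zeta'|\lesssim1/h$. Then $|\varphi|\lesssim Kh$ and $|\nabla\varphi|\lesssim K$. On the support of $\varphi$ we have $|\vu-\uj|\lesssim V$. Dividing by $V^2h$, we get
\begin{equation}\label{h4}
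\frac1h\int_\Omega\oD\,\varpi\zeta_{\rm j}\lesssim\frac Kh\int_{\mathcal B\times(h,3h)}\oD\,\varpi+\frac KV+o(1).
\end{equation}
On one period in $y$, with $\langle\cdot\rangle$ denoting the mean, we have for $0<\tau\le1$
\[
\langle\oD\varpi\rangle\le\max\oD\le\tau^{-1}\langle\oD\rangle+2\sqrt\tau\,L\,\langle|\partial_y\oD|^2\rangle^{1/2}.
\]
By (\ref{h1}), the mean of $L^2|\nabla\oD|^2$ over $\mathcal B\times(h,3h)$ is $\lesssim L^2K/(\kappa h)\le1$. Lemma \ref{Lh1} and optimization in $\tau$ bound the first term on the right of (\ref{h4}) by a multiple of $(KV^{-1/4})^{1/3}$. For $V$ large and $d$ small it follows that $\int_{-1}^1\mathfrak d\varpi\,{\rm d}Y\lesssim K^{-4}$. Again by (\ref{h1}),
\[
|\mathfrak d(Y)-\mathfrak d(Y')|\lesssim\frac L{\sqrt{\kappa h}}|Y-Y'|^{1/2}\le\frac{|Y-Y'|^{1/2}}K .
\]
Both claims follow once $h$ is so small that $\beta_0\le K^{-6}$.
\end{proof}

\subsection{The columns}

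\begin{proof}[Proof of Proposition \ref{Ph1}]
Since $|\theta-H|\le DH+\theta(1-H)$, we treat the hot and the cold columns separately.

\emph{Hot columns.} Let $\zeta_1(z)$ rise from $0$ to $1$ on $[2h,3h]$ with $\zeta_1'\lesssim1/h$, and let $\zeta_2(z)$ rise from $0$ to $1$ on $[3h,3h+d]$. For $|Y|\le1$ put
\[
q_0(Y)=\min\{1,K(|Y|-\beta_0)_+\},\qquad q=q_0\zeta_1+(1-q_0)\zeta_2 .
\]
Then $q=0$ on the jets and for $z\le2h$, while $q=1$ for $z\ge3h+d$. Use (\ref{h2}) with $\varphi=H\widetilde\chi q$, interpreting $q_0''$ as a measure. On the support of $\varphi$ we have $\chi=1$ and $\vu=\uc+\us$. The terms are estimated as follows.

\begin{itemize}
\item The initial term is $\lesssim\eta$ by Proposition \ref{Pp1}(d). The term containing $\vu\cdot\nabla\widetilde\chi$ is $O_*(\lambda)+o(1)$.

\item For $z\le5h$, the function $H$ depends only on $x$, and $u_1=0$ on the support of $\varphi$. For $z\ge5h$ we have $(\partial_t+\uc\cdot\nabla)H=\TT H$, which contributes $\lesssim\eta$.

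\item We have $\us\cdot\nabla H=\partial_y(\phi_1\partial_xH+\phi_2\partial_zH)$. After integration by parts in $y$, (\ref{h1}) bounds its contribution by a constant independent of $n$ times $N^{-1}\kappa^{-1/2}$. This tends to zero because $\nu/\kappa\to0$.

\item Where $\nabla q\ne0$ we have $u_2=0$ and $|u_3|\lesssim1$. Thus $|\vu\cdot\nabla q|\lesssim\zeta_1'+(1-q_0)\zeta_2'$. By Lemma \ref{Lh2}, this contributes $\lesssim\sup\mathfrak d+K^{-1}+\beta_0\lesssim K^{-1}$.

\item Up to $o(1)$, the diffusion term is that of $\kappa L^{-2}H\widetilde\chi(\zeta_1-\zeta_2)q_0''$. The positive part of $q_0''$ consists of masses $K$ at $Y=\pm\beta_0$, and $\kappa h/L^2\lesssim K^2$. Since $D\ge0$, Lemma \ref{Lh2} bounds this term from above by a multiple of
\[
K^3\big(\mathfrak d(\beta_0)+\mathfrak d(-\beta_0)+d/h\big)\lesssim K^{-1}.
\]
\end{itemize}
Consequently $\sup_t\int_\Omega DH\widetilde\chi q\lesssim\eta$.

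\emph{Cold columns.} Use (\ref{h2}) for $\theta$ with $\varphi=(1-H)\widetilde\chi\zeta_3$. Here $\zeta_3$ rises from $0$ to $1$ on $[4h,5h]$ and returns to $0$ within $(1-h,1)$, where $\vu=0$. The initial term is zero, and diffusion contributes $o(1)$. Derivatives of $H$ and $\widetilde\chi$ are handled as above. For $4h<z<5h$, on the support of $\widetilde\chi$, we have $u_3=w\cos\pi X$. So $(1-H)u_3\le c\eta$ there, by Proposition \ref{Pp1}(b). As $\theta\ge0$, we conclude that $\sup_t\int_\Omega\theta(1-H)\widetilde\chi\zeta_3\lesssim\eta$.

The set where one of $\widetilde\chi,q,\zeta_3$ differs from $1$ has measure $\lesssim K^{-1}+h$. The proposition follows.
\end{proof}

\section{Failure of convergence}
\label{e}

Define
\[
\Pi=P+P_1\Lambda+\pi^{\rm r},\qquad\GG=-\nu\nabla\ur,
\]
\[
\vc f=\partial_t\vu+\vu\cdot\nabla\vu+\nabla\Pi-\nu\Delta(\vu-\ur)-\theta\vc e_3 .
\]
Then (\ref{i1})--(\ref{i3}) hold exactly. By (\ref{w5}) and (\ref{m1}),
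\begin{equation}\label{e1}
\nu^{-1}\|\GG\|^2\lesssim V^3\frac\nu\kappa|\log\kappa|^4\to0 .
\end{equation}
If $\nu\kappa^{-3/2}|\log\kappa|^2\to0$, then also $\|\Div\GG\|\to0$ by (\ref{w5}), and $\Div\GG$ can be included in $\vc f$. It remains to estimate $\vc f$.

\subsection{The force near the wall}

The rings and the jets are steady Euler flows and do not interact with the other fields. The viscous terms of $\uc,\uo,\uj$ are $o(1)$, because $\nu/L^2\to0$. For $z<5h$, the terms $\partial_t\uc$, $\partial_t\uo$, $P_z$ and $\theta$ have $L^2$ norm $\lesssim\sqrt h$. The horizontal components of $\uc\cdot\nabla\uc$ are $O_*(\lambda)+o(1)$.

For $z<h$, the sine profile gives
\[
\uc\cdot\nabla u_3^{\rm c}=\chi^2w^2\sin\gamma\;\partial_z(\sin\gamma)\,(\sin^2\pi X+\cos^2\pi X)+O_*(\lambda)=-\chi^2\partial_zP_1+O_*(\lambda),
\]
where $\gamma=\gamma(z/h)$. For the collars, $\uo\cdot\nabla\uo=-\sin^2\gamma(z/d^2)\,P_1\nabla\Lambda$. After adding $\nabla(P_1\Lambda)$ we are left with
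\[
(\Lambda-\chi^2)\,\partial_zP_1\,\vc e_3+\cos^2\gamma(z/d^2)\,P_1\nabla\Lambda .
\]
For fixed $h$, the first term is bounded and lives on a set of measure $O(d)$. The second is $O(1/d)$ on a set of measure $O(d^3)$. Both tend to zero in $L^2$ as $d\to0$.

For $h<z<5h$,
\[
\uc\cdot\nabla u_3^{\rm c}=\big(\chi W+O_*(\lambda)\big)^2(E_YE_{Yz}-E_zE_{YY})+o(1),
\]
which is small by (\ref{w1}). Hence the $L^2$ norm of $\vc f$ over $\{z<5h\}$ is $\lesssim\eta$ for large $n$.

\subsection{The force in the mixing layer}

For $z>5h$ we have $\vu=\uc+\us$ and $\Pi=P$. The components are
\begin{align*}
u_1&=\lambda\big(-\chi\Psi_z+g\cos Ny\big)+o(1),\\
Nu_2&=-g_X\sin Ny+O(c_\eta M^{-1/2})+O_*(\lambda),\\
u_3&=\chi W+b_1\cos Ny+b_2\cos2Ny+O_*(\lambda)+o(1).
\end{align*}
The factors $\lambda$ in $u_1$ and $1/N$ in $u_2$ compensate the fast derivatives in $u_1\partial_x+u_2\partial_y$, and $\nu N^2\to M$. Therefore $f_1=O_*(\lambda)+o(1)$ and $f_2=o(1)$.

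In the vertical equation, up to errors $O(c_\eta M^{-1/2})+O_*(\lambda)+o(1)$, the streaks contribute
\[
\begin{aligned}
&g\chi W_X\cos Ny+g\,\partial_Xb_1\cos^2Ny+g_Xb_1\sin^2Ny&&\mbox{through convection},\\
&Mb_1\cos Ny+4Mb_2\cos2Ny&&\mbox{through viscosity}.
\end{aligned}
\]
By (\ref{w3}) the oscillating terms cancel, and the sum is $\frac12(gb_1)_X=-\chi^3(\mu^2W_X)_X$. Up to the same errors,
\[
f_3=\chi W_t+\chi^2(WW_z-\Psi_zW_X)+P_z-\theta-\chi^3(\mu^2W_X)_X .
\]
On $\{\chi<1\}$ this has $L^2$ norm at most $c_\eta K^{-1/2}$. On $\{\chi=1\}$ it equals $H-\theta$ plus the first residual in Proposition \ref{Pp1}(c). Using Proposition \ref{Ph1}, we arrive at
\begin{equation}\label{e2}
\|\vc f\|_{L^2L^2}\lesssim\sqrt\eta\quad\mbox{for large }n .
\end{equation}

\subsection{Proof of Theorem \ref{Tm2}}

Let $\eta=\eta_n\to0$ slowly enough that the preceding estimates hold for the index $n$, with $\lambda_n\to0$ and with the left side of (\ref{e1}) tending to zero. The choice of the finitely many remaining solutions is immaterial. By (\ref{w6}) and Propositions \ref{Pp1}(d) and \ref{Ph1},
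\[
\vu_n-W^*(t,x/\lambda_n,z)\vc e_3\to0,\qquad\theta_n-H^*(t,x/\lambda_n,z)\to0\qquad\mbox{in }C([0,T];L^2).
\]
Together with (\ref{e1}) and (\ref{e2}), this gives (\ref{m2}), (\ref{m3}) and the first limit in (\ref{m4}), with
\[
c_1=4\sigma^3\int_0^1\!\!\int_0^1\psi_X^2\,{\rm d}X\,{\rm d}\xi .
\]
The mean of $H^*W^*$ in $X$ is $2\sigma t\,\phi(z/(\sigma t^2))$, and $\int_0^1\phi=2\int_0^1\xi\alpha$. So the work of buoyancy up to time $t$ tends to $\sigma^2t^4\int_0^1\xi\alpha$. For smooth solutions (\ref{v1}) is an equality. In view of (\ref{m2}), it yields the second limit in (\ref{m4}) with
\[
c_2=\sigma^2\int_0^1\xi\alpha\,{\rm d}\xi-\frac{c_1}2,
\]
which is positive for small $\sigma$. Theorem \ref{Tm2} is proved.

\subsection{Proof of Corollary \ref{Cm1}}

Sufficiency is Theorem \ref{Tm1}. For necessity let $a>b$. By the symmetry $z\mapsto1-z$, $u_3\mapsto-u_3$, $\theta\mapsto-\theta$ we may assume $\theta_{\rm bot}>0$. The scaling $(\vu,\theta)(t)\mapsto(c\vu,c^2\theta)(ct)$ multiplies $\nu,\kappa$ by $c$ and preserves (\ref{m1}), so we may take $\theta_{\rm bot}=1$.

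To the temperature of Theorem \ref{Tm2} add the solution $\theta'$ of (\ref{i2}) with zero initial value and boundary values $0$ at the bottom, $\theta_{\rm top}$ at the top. Since $\vu=0$ for $z\ge1/2$, the energy estimate relative to a profile supported in $z>1-\delta$ gives $\|\theta'\|^2\le c(\delta+\kappa/\delta)$. Thus $\theta'\to0$ in $L^\infty(0,T;L^2)$, and its buoyancy can be included in $\vc f$.

\subsection{The compressible system}

We prove Corollary \ref{Cm2}. Take the solutions of Theorem \ref{Tm2} with $\nu=\ep^a$, $\kappa=\ep^b$.

We first check that their derivatives grow at most polynomially. For fixed $\eta$ and large $n$, every length in Section \ref{w} exceeds $\nu$, and the speeds grow at most logarithmically. Hence we may assume $\|(\vu,\Pi)\|_{C^k}\le\nu^{-k-1}$ for all $k$ up to any fixed order. The odd periodic extension $\theta'$ of $\theta-(1-z)$ solves $\partial_t\theta'+\Div(\vu\theta')-\kappa\Delta\theta'=u_3$. It therefore satisfies
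\[
\frac{\rm d}{{\rm d}t}\|\theta'\|_{W^{k,2}}^2+\kappa\|\nabla\theta'\|_{W^{k,2}}^2\le c_k\kappa^{-1}\big(1+\|\vu\|_{C^k}^2\big)\big(1+\|\theta'\|_{W^{k,2}}^2\big).
\]
Integration in time and induction on $k$ bound every fixed derivative of $\theta$ by a fixed power of $1/\nu$. We write $O_\nu(\ep^i)$ for a function bounded, together with the finitely many derivatives used below, by $\ep^i\nu^{-m}$ with an absolute exponent $m$.

Extend the solution to $0<z<2$ by reflection across $z=1$, oddly for $u_3,\theta$ and evenly for $u_1,u_2,\Pi$. The extension is smooth, and $\int\theta=0$ at all times. The nonlocal term found in \cite{BFO} is therefore absent. Put $\gamma_p=\alpha_p/c_p$ and $\vt=1+\ep(\theta+\gamma_pF)$. With the derivatives of $p$ and $s$ evaluated at $(1,1)$, define $\vr$ by
\[
p(\vr,\vt)=p(1,1)+\ep F+\ep^2\Big(\Pi+\tfrac12\big(p_\vr^{-1}-\alpha_p\gamma_p\big)F^2+c(t)\Big).
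\]
Then
\[
\vr=1+\ep r+O_\nu(\ep^2),\qquad r=F/p_\vr-\alpha_p(\theta+\gamma_pF).
\]
Since $\int r$ is constant in time, the implicit function theorem gives $c(t)=O_\nu(1)$ for which $\int\vr$ is constant. Solve the Neumann problem
\[
\Div(\vr\nabla\varphi)=-\partial_t\vr-\vu\cdot\nabla\vr,\qquad\partial_z\varphi|_{z=0,2}=0,
\]
and put $\vc v=\vu+\nabla\varphi=\vu+O_\nu(\ep)$. The continuity equation and the complete slip condition hold exactly.

Using $s_\vr=-p_\vt$ and $\alpha_p\nabla F=-\vc e_3$, we find
\[
s(\vr,\vt)=s(1,1)+\ep c_p\theta+O_\nu(\ep^2),\qquad\ep^{-2}\nabla p-\ep^{-1}\vr\nabla F=\nabla\Pi-\theta\vc e_3+O_\nu(\ep).
\]
By (\ref{i1}) and (\ref{i2}), the system (\ref{m5}) holds with the same $\GG$, with $\vc f$ changed by $O_\nu(\ep)$, and with $g=O_\nu(\ep)$. If $a<a_0$ with $a_0$ small enough, all these errors tend to zero uniformly, which also justifies the expansions. The remaining assertions follow from (\ref{m2}) and (\ref{m4}).

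\end{document}
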